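\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\br}{\bar\rho}

\title[The HYC walk in a random environment]{A Branching Process with Arbitrary Emigration and the ``Have Your Cookie and Eat It'' Walk in a Random Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pinsky's ``have your cookie and eat it'' walk steps right from $x$ with probability $\omega_x$ until its first left step from $x$, and is symmetric at $x$ afterwards. For constant $\omega$, Carper recently proved the conjectured formulas for its speed and escape probability. We compute both quantities in every i.i.d.\ environment, with no moment assumption, and express them through a renewal equation in every stationary ergodic environment with $\omega_x\ge 1/2$. In the ergodic case we show that $E[\omega_0/(1-\omega_0)]>3$ is necessary for positive speed, is not sufficient in general, and is sufficient under a weak large deviation bound. We also obtain stable and Gaussian limit laws with explicit constants, including the diffusion constant in the constant environment. The main tool is an exact solution of the associated branching process for an arbitrary emigration law.
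\end{abstract}

\maketitle

\section{Introduction}

A \emph{cookie random walk} is a nearest-neighbor walk whose transition probabilities at a site depend on its earlier visits to that site \cite{BW03,Zer05}. Sharp criteria for transience and for positive speed are known for many such walks on $\Z$, but the speed itself can rarely be computed; see the survey \cite{KZ13}. We study the ``have your cookie and eat it'' (HYC) walk of Pinsky \cite{Pin10}. Fix an environment $\omega=(\omega_x)_{x\in\Z}$ with $0<\omega_x<1$. The walk $X_n$ starts at $0$. At a site $x$ from which it has never stepped left, it steps right with probability $\omega_x$. At every other site it steps right with probability $1/2$. Pinsky's model is the case $\omega_x\ge1/2$.

Throughout, $\omega$ is stationary and ergodic. We write $P_\omega$ for the law of the walk given $\omega$ and $P$ for the averaged law. Set
\[
\rho_x=\frac{\omega_x}{1-\omega_x},\qquad \br=E[\rho_0]\in(0,\infty],\qquad T_x=\inf\{n\ge0:X_n=x\}.
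\]
The \emph{escape probability} is $\gamma=P(T_{-1}=\infty)$. The \emph{speed} $v=\lim X_n/n$ exists a.s.\ and is deterministic (Lemma \ref{lem:red}). All geometric variables take values in $\N_0=\{0,1,\dots\}$, and $0^0=1$.

\subsection{Known results and our contributions}
Transience is understood in all of Pinsky's environments.

\begin{theorem}[Transience, \cite{Pin10}]\label{thm:pin}
If $\omega_x\in[1/2,1)$, the walk is transient to the right when $\br>2$ and recurrent when $\br\le2$.
\end{theorem}

To our knowledge, the speed and the escape probability have been computed only in the constant environment.

\begin{theorem}[Constant environment, \cite{Car26}]\label{thm:car}
Let $\omega_x\equiv p$. Then $\gamma=\frac{3p-2}{2p-1}$ for $p>2/3$, and $v=4p-3$ for $p\ge3/4$.
\end{theorem}

Pinsky conjectured these formulas and proved them for $p\ge3/4$ and $p\ge10/11$ respectively. Letterhos \cite{Let21} extended the second to $p>4/5$, and Carper \cite{Car26} settled both. Our first result covers all i.i.d.\ environments, including those with cookies of both signs.

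\begin{theorem}[I.i.d.\ environments]\label{thm:iid}
Let the $\omega_x\in(0,1)$ be i.i.d., and put
\[
\Pi_k=\prod_{j=1}^kE\Bigl[\frac{j}{j+\rho_0}\Bigr],\qquad \Pi_0=1.
\]
The walk is transient to the right if $\br>2$ and recurrent otherwise. Its speed is positive if $\br>3$ and zero otherwise. Moreover,
\[
\gamma=\frac{\sum_{k\ge0}\Pi_k}{\sum_{k\ge0}(k+1)\Pi_k}\quad(\br>2),\qquad
v=\frac{\sum_{k\ge0}(k+1)\Pi_k}{\sum_{k\ge0}(k+1)(2k+1)\Pi_k}\quad(\br>3).
\]
For finite $\br$ in these ranges, $\gamma\le\frac{\br-2}{\br-1}$ and $v\le\frac{\br-3}{\br+1}$. In each bound, equality holds if and only if $\omega$ is constant.
\end{theorem}

The case of equality is Theorem \ref{thm:car}. For a second example, let $\omega_x$ equal $p>1/2$ with probability $\beta$ and $1/2$ otherwise. Then
\begin{equation}\label{eq:perc}
v=\frac{\bigl(\beta(2p-1)-2(1-p)\bigr)^+}{2p-\beta(2p-1)}.
\end{equation}

We next drop independence. For $y\in\Z$ and $k\ge0$ put
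\[
Q_k(y)=\prod_{j=1}^k\frac{j+1}{j+\rho_{y-j}},
\]
and for each $n$ let $(u^n_y)_{y\le n}$ be the solution of the triangular system
\begin{equation}\label{eq:ren}
\sum_{y=x}^nu_y^n\,Q_{y-x}(y)=1,\qquad x\le n.
\end{equation}

\begin{theorem}[Ergodic environments]\label{thm:erg}
Let $\omega_x\in[1/2,1)$. Then $u_y^n$ decreases to a limit $u_y\in[0,1]$ as $n\to\infty$, and the following hold.
\begin{itemize}
\item[(i)] If $\br>2$, then
\[
\gamma=\sum_{k\ge0}\frac{E[u_0Q_k(0)]}{k+1},\qquad \frac1v=\sum_{k\ge0}(2k+1)E[u_0Q_k(0)]\in[1,\infty].
\]
\item[(ii)] If $\br\le3$, then $v=0$.
\item[(iii)] If $\sum_nP(\rho_1+\dots+\rho_n\le(3+\varepsilon)n)<\infty$ for some $\varepsilon>0$, then $v>0$.
\item[(iv)] If $\sum_nP(\rho_1+\dots+\rho_n\le(2-\varepsilon)n)=\infty$ for some $\varepsilon>0$, then $v=0$. This happens for some two-valued environments with $\br$ arbitrarily large.
\end{itemize}
\end{theorem}

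Thus $v>0$ if and only if $\br>3$ in periodic, finitely dependent and finite-state Markov environments. Part (iv) shows that this criterion, unlike Theorem \ref{thm:pin}, does not hold for all ergodic environments. Our example for (iv) follows the one given for ordinary cookie walks in \cite{MPV06}; see also \cite{San19}.

Our last result describes the fluctuations.

\begin{theorem}[Limit laws]\label{thm:lim}
Let the $\omega_x\in[1/2,1)$ be i.i.d.\ with $\br>2$ and $E[\rho_0\log\rho_0]<\infty$. Put
\[
\alpha=\frac{\br-1}2,\qquad c=\frac{\Gamma(\br/2)}{\sqrt\pi}\cdot\frac{\lim_kk^{\br}\,\Pi_k}{\sum_{k\ge0}(k+1)\Pi_k}\in(0,\infty).
\]
For $\alpha<2$, $\alpha\neq1$, let $\mathcal S$ be the stable variable with $E[e^{-\theta\mathcal S}]=\exp(-c\,\Gamma(1-\alpha)(2\theta)^\alpha)$ for $\theta\ge0$. Under $P$:
\begin{itemize}
\item[(i)] if $2<\br<3$, then $T_n/n^{1/\alpha}\Rightarrow\mathcal S$;
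\item[(ii)] if $\br=3$, then $T_n/(n\log n)\to2c$ in probability;
\item[(iii)] if $3<\br<5$, then $(T_n-n/v)/n^{1/\alpha}\Rightarrow\mathcal S$;
\item[(iv)] if $\br=5$, then $(T_n-n/v)/\sqrt{n\log n}\Rightarrow\mathcal N(0,4c)$;
\item[(v)] if $\br>5$, then $(X_n-vn)/\sqrt n\Rightarrow\mathcal N(0,\sigma^2)$, with $\sigma^2$ given by \eqref{eq:sigma}.
\end{itemize}
If $\omega_x\equiv p$ and $\rho=p/(1-p)$, then $c=(\rho-2)\Gamma(\rho)\Gamma(\rho/2)/\sqrt\pi$, and for $p>5/6$
\[
\sigma^2=\frac{8(1-p)(2p-1)(6p^2+p-4)}{(5p-4)(6p-5)}.
\]
\end{theorem}

Limit laws of this form are known for bounded cookie stacks \cite{BS08b,KM11} and for finite-state Markovian stacks \cite{KP17}. As observed in \cite{Car26}, the results of \cite{KP17} yield the thresholds and the form of the limit laws for the constant environment. They do not give the speed or the scaling constants.

We leave two things open. We do not know whether the two inequalities in Theorem \ref{thm:iid} hold in every ergodic environment. At $\br=3$ we prove only the weak law (ii), and not the $1$-stable fluctuations around it.

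\subsection{Overview of the paper}
Section 2 expresses $\gamma$ and $v$ through a branching process with emigration. Section 3 states our results for that process, and Section 4 proves them. Section 5 contains the proofs of Theorems \ref{thm:iid} and \ref{thm:erg}, and Section 6 the proof of Theorem \ref{thm:lim}.

\section{Reduction to a branching process}

The reduction goes back to \cite{KKS75}. It was applied to cookie walks in \cite{BS08a} and to the HYC walk in \cite{Pin10,Car26}. We need a pathwise version that is valid without independence.

Let $(K_x)_{x\in\Z}$ be a stationary ergodic sequence in $\N_0$ with $P(K_0\ge1)>0$. At each site $x$ place a stack of instructions: first $K_x$ instructions ``right'', then one ``left'', then independent fair coin tosses. At each step the walk follows the first unused instruction at its current site. The HYC walk is the case in which, given $\omega$, the $K_x$ are independent and geometric with means $\rho_x$, so that
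\[
E_\omega[b^{K_x}]=\frac1{1+\rho_x(1-b)}.
\]
The sequence of stacks is ergodic, being a factor of the product of an ergodic sequence and an i.i.d.\ one.

Let $\Phi_x(i)$ be the number of left instructions at $x$ that precede the $(i+1)$-st right instruction. Then
\begin{equation}\label{eq:Phi}
\Phi_x(i)=\Bigl(1+\sum_{m=1}^{i+1-K_x}\xi_{m,x}\Bigr)\ind{K_x\le i},
\end{equation}
where the $\xi_{m,x}$ are i.i.d.\ geometric with mean $1$. Their generating function is $F(t)=1/(2-t)$. Define $D_n^n=0$ and $D_x^n=\Phi_x(D_{x+1}^n)$ for $x<n$.

Suppose $T_n<\infty$ and $0\le x<n$. Before time $T_n$, the last step from $x$ is to the right, and the number of right steps from $x$ exceeds the number of left steps from $x+1$ by one. By induction, $D_x^n$ is the number of left steps from $x$ before $T_n$.

Since $\Phi_x$ is nondecreasing, $D_x^n$ increases with $n$ to a limit $D_x\le\infty$. The sequence $(D_x)$ is stationary and ergodic, and $D_x=\Phi_x(D_{x+1})$, where $\Phi_x(\infty)=\infty$.

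\begin{lemma}\label{lem:red}
Either $D_0<\infty$ a.s.\ and $X_n\to\infty$ a.s., or $D_0=\infty$ a.s.\ and the walk is recurrent. In both cases $\gamma=P(D_0=0)$ and $X_n/n\to(1+2E[D_0])^{-1}$ a.s.
\end{lemma}

\begin{proof}
Every stack contains infinitely many instructions of each kind. So the walk either visits every site infinitely often or tends to $+\infty$ or to $-\infty$.

To exclude $-\infty$, define $R_x^n$ for $x\ge-n$ in the same way as $D_x^n$, with left and right exchanged. Thus $R_{-n}^n=0$, and $R_x^n$ is $K_x$ plus the sum of $R_{x-1}^n$ independent geometric variables of mean $1$. The $j$-th iterate of $F$ maps $1/2$ to $(j+1)/(j+2)$, so
\[
E\bigl[2^{-R_0^n}\mid K\bigr]=\prod_{j=0}^{n-1}\Bigl(\frac{j+1}{j+2}\Bigr)^{K_{-j}}.
\]
This tends to $0$, because $\sum_jK_{-j}/(j+2)=\infty$ a.s.\ by the ergodic theorem. Hence $R_0^n\uparrow\infty$ a.s. On $\{X_n\to-\infty\}$ this limit would be the total number of right steps from $0$, which is finite. So that event is null.

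It follows that all $T_n$, $n\ge0$, are finite, and that $D_0$ is the total number of left steps from $0$. The event $\{D_0<\infty\}=\{D_1<\infty\}$ is invariant. This proves the dichotomy and the formula for $\gamma$.

For fixed $\ell$ we have $D_x^{x+\ell}\le D_x^n\le D_x$ whenever $x\le n-\ell$. The ergodic theorem and monotone convergence therefore give $n^{-1}\sum_{x=0}^{n-1}D_x^n\to E[D_0]$ a.s. Also
\begin{equation}\label{eq:Tn}
T_n=n+2\sum_{x=0}^{n-1}D_x^n+2\,\#\{\text{left steps from negative sites before }T_n\},
\end{equation}
and the last term stays bounded if $D_0<\infty$. Hence $T_n/n\to1+2E[D_0]$. The same argument applied to $R$ gives $T_{-n}/n\to\infty$. If $E[D_0]=\infty$, these two limits give $X_n/n\to0$. Otherwise, use $n-(T_{n+1}-T_n)\le X_t\le n$ for $T_n\le t<T_{n+1}$.
\end{proof}

\section{A branching process with arbitrary emigration}

Let $K_n$ be i.i.d.\ copies of any $\N_0$-valued variable $K$ with $0<P(K=0)<1$. Consider the Markov chain
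\begin{equation}\label{eq:V}
V_0=0,\qquad V_{n+1}=\Bigl(1+\sum_{m=1}^{V_n+1-K_n}\xi_{m,n}\Bigr)\ind{K_n\le V_n},
\end{equation}
and call its transition matrix $M$. When the $K_x$ of Section 2 are i.i.d., $(D_n^n,\dots,D_0^n)$ has the law of $(V_0,\dots,V_n)$. Put
\[
\kappa(b)=E[b^K],\qquad \Pi_k=\prod_{j=1}^k\kappa(1-1/j),\qquad S=\sum_{k\ge0}(k+1)\Pi_k.
\]
For the HYC walk in an i.i.d.\ environment, $E[K]=\br$ and $\Pi_k$ is as in Theorem \ref{thm:iid}.

Carper \cite{Car26} allows general offspring and immigration, but requires $K$ to be geometric. He computes the mean of the stationary law and its mass at $0$. We keep the geometric offspring supplied by the walk, allow any $K$, and find the whole law. A related process with arbitrary emigration appears in \cite{Bau15}, under assumptions that exclude our symmetric case.

\subsection{Results on the stationary distribution}

\begin{theorem}\label{thm:stat}
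The chain $V$ has a stationary distribution if and only if $E[K]>2$. In that case $S<\infty$, and $V_n$ converges in law to
\[
\mu(i)=\frac1S\sum_{k\ge0}\Pi_k\Bigl(\frac k{k+1}\Bigr)^i,\qquad i\in\N_0.
\]
The mean of $\mu$ is $m=S^{-1}\sum_kk(k+1)\Pi_k$. It is finite if and only if $E[K]>3$.
\end{theorem}

Equivalently, $\mu$ is the law of a geometric variable with a random integer mean $N$, where
\begin{equation}\label{eq:N}
P(N=k)=(k+1)\Pi_k/S.
\end{equation}

\subsection{Results on regeneration blocks}
Now let $\rho_n\ge1$ be i.i.d.\ copies of a variable $\rho$ with mean $\br\in(1,\infty)$. Given $\rho_n$, let $K_n$ be geometric with mean $\rho_n$. Whenever $V_{n+1}=0$, toss an extra coin and \emph{mark} the time $n+1$ with probability $1-1/\rho_n$. The marked times cut the path of $V$ into i.i.d.\ blocks. Let $L$ be the first marked time and $W=V_1+\dots+V_L$. Put
\[
\phi(x)=E\Bigl[\frac1{1+\rho x}\Bigr],\qquad \psi(x)=E\Bigl[\frac{\rho-1}{1+\rho x}\Bigr],\qquad x_j=\tanh\lambda\,\coth j\lambda,
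\]
with $x_j=1/j$ when $\lambda=0$.

\begin{theorem}\label{thm:block}
We have $P(L>k)=(k+1)\Pi_k$. If $\lambda\ge0$, or if $\lambda$ is imaginary with $k|\lambda|<\pi/2$, then
\begin{equation}\label{eq:block}
E\bigl[(\cosh\lambda)^{-2W};\,L=k\bigr]=\psi(x_k)\prod_{j=1}^{k-1}\phi(x_j).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:tail}
If $E[\rho\log\rho]<\infty$, then $A=\lim_kk^{\br}\Pi_k$ exists in $(0,\infty)$, and
\[
P(W>t)\sim\frac{A\,\Gamma(\br/2)}{\sqrt\pi}\;t^{-(\br-1)/2}\qquad(t\to\infty).
\]
\end{theorem}

\section{Proofs of the results for the branching process}

\subsection{The stationary distribution}
It is classical that geometric branching preserves linear fractional laws \cite[Section I.4]{AN72}. The key point here is that arbitrary emigration preserves them too, since a geometric \emph{population} is memoryless. For $b\ge0$, let $e_b$ be the measure $e_b(i)=b^i$ on $\N_0$.

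\begin{lemma}\label{lem:key}
For $0\le b<1$,
\[
e_bM(0)=\frac{1-\kappa(b)}{1-b},\qquad e_bM(w)=\kappa(b)F(b)^w\quad(w\ge1).
\]
\end{lemma}

\begin{proof}
First, $e_bM(0)=\sum_ib^iP(K>i)=(1-\kappa(b))/(1-b)$. Second, for $0\le t\le1$,
\[
\sum_{w\ge1}e_bM(w)t^w=E\sum_{i\ge K}b^i\,tF(t)^{i+1-K}=\frac{\kappa(b)\,tF(t)}{1-bF(t)}=\frac{\kappa(b)\,t}{2-b-t}=\kappa(b)\sum_{w\ge1}F(b)^wt^w.\qedhere
\]
\end{proof}

For real $k\ge0$, let $g_k=(k+1)^{-1}e_{k/(k+1)}$ be the geometric law with mean $k$. In particular $g_0$ is the point mass at $0$. Since $F(\frac k{k+1})=\frac{k+1}{k+2}$ and $M$ preserves total mass, Lemma \ref{lem:key} gives
\begin{equation}\label{eq:int}
g_kM=q_{k+1}\,g_{k+1}+(1-q_{k+1})\,g_0,\qquad q_{k+1}=\frac{k+2}{k+1}\,\kappa\Bigl(\frac k{k+1}\Bigr).
\end{equation}
When all $q_k\le1$, this is an intertwining, in the sense of \cite{RP81}, with a chain that either moves up by one or returns to $0$. The next proof does not need $q_k\le1$.

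\begin{proof}[Proof of Theorem \ref{thm:stat}]
If $E[K]<\infty$, Jensen's inequality gives $\kappa(1-1/j)\ge(1-1/j)^{E[K]}$ for $j\ge2$, so $\Pi_k\ge P(K=0)k^{-E[K]}$. On the other hand $j(1-\kappa(1-1/j))\to E[K]\le\infty$, so $\Pi_k=O(k^{-r})$ for every $r<E[K]$. Hence $S<\infty$ if and only if $E[K]>2$, and $\sum_kk^2\Pi_k<\infty$ if and only if $E[K]>3$.

Because $P(K=0)>0$, every positive state can be reached from every state in one step. So if a stationary distribution exists, it is unique, and the chain converges to it from every initial law.

Note that $q_1\cdots q_k=(k+1)\Pi_k$. Put $\nu_n=\sum_{k=0}^n(k+1)\Pi_k\,g_k$. By \eqref{eq:int}, the following sum telescopes:
\begin{equation}\label{eq:tel}
\nu_nM=\nu_n+(n+2)\Pi_{n+1}\,(g_{n+1}-g_0).
\end{equation}
If $S<\infty$, let $n\to\infty$ to see that $\mu=S^{-1}\lim_n\nu_n$ is stationary. Its mean is as stated because $g_k$ has mean $k$.

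Suppose $S=\infty$, and let $\tilde\nu_n$ be $\nu_n$ normalized to have mass one. By \eqref{eq:tel}, $\tilde\nu_nM$ stochastically dominates $\tilde\nu_n$. The matrix $M$ is stochastically monotone, so $\tilde\nu_nM^t$ dominates $\tilde\nu_n$ for all $t$. A stationary distribution would therefore dominate every $\tilde\nu_n$. This is impossible, since $S=\infty$ and $g_k(i)\le1/(k+1)$ imply $\tilde\nu_n(i)\to0$ for each $i$.
\end{proof}

\subsection{Regeneration blocks}

\begin{proof}[Proof of Theorem \ref{thm:block}]
Condition on the value $\rho$ used in one step. Then $\kappa(b)=(1+\rho(1-b))^{-1}$, and Lemma \ref{lem:key} gives $e_bM(0)=\rho\kappa(b)$. Of this mass, $(\rho-1)\kappa(b)$ is marked and $\kappa(b)$ is not. So the unmarked part of $e_bM$ is exactly $\kappa(b)e_{F(b)}$. After averaging over $\rho$, one step sends $e_b$ to the unmarked measure $\phi(1-b)e_{F(b)}$ together with a marked mass $\psi(1-b)$.

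Let $z>0$, $b_0=0$ and $b_{j+1}=zF(b_j)$. Multiplying $e_b(i)$ by $z^i$ gives $e_{zb}(i)$. So, as long as $b_0,\dots,b_{k-1}\in[0,1)$, induction gives
\begin{align}
E\bigl[z^{V_1+\dots+V_k};\,V_k=i,\ L>k\bigr]&=b_k^{\,i}\prod_{j=0}^{k-1}\phi(1-b_j),\label{eq:occ}\\
E\bigl[z^W;\,L=k\bigr]&=\psi(1-b_{k-1})\prod_{j=0}^{k-2}\phi(1-b_j).\notag
\end{align}
Take $z=(\cosh\lambda)^{-2}=1-\tanh^2\lambda$. The addition formula for $\coth$ gives $x_{j+1}=(x_j+1-z)/(1+x_j)$, and $x_1=1$. Hence $1-b_{j-1}=x_j$. For the stated values of $\lambda$ we have $x_j\in(0,1]$ for $j\le k$, and \eqref{eq:block} follows. For $z=1$ we have $b_k=k/(k+1)$, and summing \eqref{eq:occ} over $i$ gives $P(L>k)=(k+1)\Pi_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
We have
\[
\phi(1/j)=1-\frac{\br}j+E\Bigl[\frac{\rho^2}{j(j+\rho)}\Bigr],\qquad \sum_{j\ge1}\frac{\rho^2}{j(j+\rho)}\le\rho\bigl(1+\log(1+\rho)\bigr).
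\]
So $\sum_j(\log\phi(1/j)+\br/j)$ converges, and $A$ exists in $(0,\infty)$. By \eqref{eq:block},
\[
P(L=k)=\psi(1/k)\Pi_{k-1}\sim(\br-1)Ak^{-\br}.
\]

Next take $\lambda=\theta/k$, where $\theta>0$ or $\theta=\sqrt{-1}$. Let $\chi(y)=y\coth y=1+O(y^2)$. Then $x_j=\chi(j\lambda)/(j\chi(\lambda))$, so uniformly in $j\le k$,
\[
x_j-\frac1j=\frac{\chi(\theta j/k)-1}j+O\Bigl(\frac1{jk^2}\Bigr)=O\Bigl(\frac j{k^2}\Bigr).
\]
The derivative of $\log\phi$ is bounded on $[0,1]$ and tends to $-\br$ at $0$. Therefore
\[
\sum_{j<k}\log\frac{\phi(x_j)}{\phi(1/j)}\longrightarrow-\br\int_0^1\frac{\chi(\theta y)-1}y\,dy=\br\log\frac\theta{\sinh\theta}.
\]
Also $\psi(x_k)/\psi(1/k)\to1$. By \eqref{eq:block},
\[
E\bigl[(\cosh(\theta/k))^{-2W}\mid L=k\bigr]\longrightarrow(\theta/\sinh\theta)^{\br}.
\]
Real $\theta$ shows that, given $L=k$, the variable $W/k^2$ converges in law to a variable $Z$ with $E[e^{-\theta^2Z}]=(\theta/\sinh\theta)^{\br}$. The choice $\theta=\sqrt{-1}$, together with $\cos^{-2}(1/k)\ge e^{1/k^2}$, shows that $P(W>t\mid L=k)\le Ce^{-t/k^2}$ for all $k$ and $t$.

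Let $\alpha=(\br-1)/2$ and $k=\lceil y\sqrt t\,\rceil$. Then
\[
t^\alpha P(W>t)=\int_0^\infty t^{\br/2}P(L=k)\,P(W>t\mid L=k)\,dy,
\]
and the integrand is at most a constant times $\min(1,y^{-\br})$. By dominated convergence, the integral tends to
\[
(\br-1)A\int_0^\infty y^{-\br}P(Z>y^{-2})\,dy=A\,E[Z^\alpha].
\]

It remains to show that $E[Z^\alpha]=\Gamma(\br/2)/\sqrt\pi$. The law of $Z$ and its moments are studied in \cite{PY03}; we include the short computation. For non-integer $\alpha>0$ and $y\ge0$,
\[
\Gamma(-\alpha)y^\alpha=2\int_0^\infty\theta^{-2\alpha-1}\Bigl(e^{-\theta^2y}-\sum_{0\le n<\alpha}\frac{(-\theta^2y)^n}{n!}\Bigr)d\theta,
\]
and the integrand has constant sign. Put $y=Z$ and take expectations. Then $\Gamma(-\alpha)E[Z^\alpha]$ is twice the Hadamard finite part of $\int_0^\infty(\sinh\theta)^{-r}d\theta$ at $r=\br$. This finite part is analytic in $r$ on $\{\operatorname{Re}r>0\}\setminus\{1,3,5,\dots\}$. For $0<r<1$ the integral converges, and substituting $s=\sinh^2\theta$ shows that it equals $\Gamma(\frac r2)\Gamma(\frac{1-r}2)/(2\sqrt\pi)$. Since $-\alpha=(1-\br)/2$, the claim follows for non-integer $\alpha$.

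The law of $Z$ is continuous in $\br$, and $E[e^Z]$ is locally bounded in $\br$. So the claim extends to integer $\alpha$.
\end{proof}

\section{Speed and escape probability for HYC}

\begin{proof}[Proof of Theorem \ref{thm:iid}]
If $D_0<\infty$ a.s., its law is stationary for $M$, because $D_0=\Phi_0(D_1)$ and $D_1$ is independent of $\Phi_0$. By Theorem \ref{thm:stat}, it follows that $D_0=\infty$ a.s.\ when $\br\le2$. When $\br>2$, the variable $D_0=\lim_nD_0^n$ has law $\mu$. Lemma \ref{lem:red} now gives the two criteria and, with $N$ as in \eqref{eq:N},
\[
\gamma=E\Bigl[\frac1{N+1}\Bigr],\qquad v=\frac1{1+2E[N]}.
\]
These are the stated formulas.

Suppose $\rho_x\equiv\rho>2$. Then
\[
\Pi_k=\frac{k!\,\Gamma(\rho+1)}{\Gamma(k+\rho+1)},\qquad (k+1)\Pi_k=\rho(\rho-1)\int_0^1y^{k+1}(1-y)^{\rho-2}dy.
\]
Summing gives $S=\rho/(\rho-2)$, and $P(N=k)=E[(1-Y)Y^k]$ with $Y\sim\mathrm{Beta}(2,\rho-2)$. Hence
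\begin{equation}\label{eq:mom}
E[N(N-1)\cdots(N-j+1)]=\frac{j!\,(j+1)!}{(\rho-3)(\rho-4)\cdots(\rho-j-2)}\qquad(\rho>j+2).
\end{equation}
In particular, for $\rho>3$ we have $E[N]=2/(\rho-3)$ and $v=(\rho-3)/(\rho+1)$. Summing the identity $(\rho-1)\Pi_k=k\Pi_{k-1}-(k+1)\Pi_k$ over $k\ge1$ gives $\sum_{k\ge0}\Pi_k=\rho/(\rho-1)$. So $\gamma=(\rho-2)/(\rho-1)$.

Finally, let $\rho_0$ be non-constant with $\br<\infty$, and let $\Pi_k^*$ and $N^*$ correspond to the constant $\br$. By Jensen's inequality $E[j/(j+\rho_0)]>j/(j+\br)$, so $\Pi_k/\Pi_k^*$ is strictly increasing in $k$. Thus $N$ is strictly larger than $N^*$ in the likelihood ratio order, which makes both inequalities strict.
\end{proof}

\begin{remark}
For the example \eqref{eq:perc}, put $R=p/(1-p)$ and $\delta=\beta(R-1)=\br-1$, and suppose $\delta>2$. The numbers $r_k=P(N=k)$ satisfy $(k+R)r_k=(k+R-\delta)r_{k-1}$. Multiply by $k$, sum, and use $k^2r_k\to0$. This gives $E[N]=(R+1-\delta)/(\delta-2)$, so $v=(\delta-2)/(2R-\delta)$, which is \eqref{eq:perc}.
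\end{remark}

\begin{remark}
The criteria and the two formulas in Theorem \ref{thm:iid} hold, with the same proof, for every walk of Section 2 whose $K_x$ are i.i.d.\ with $0<P(K=0)<1$. One replaces $\br$ by $E[K]$ and takes $\Pi_k$ as in Section 3.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:erg}]
Let $U_x$ be i.i.d.\ uniform on $(0,1)$ and independent of $\omega$. Define $N_n^n=0$ and, for $x<n$,
\[
N_x^n=\begin{cases}N_{x+1}^n+1&\text{if }U_x\le\dfrac{N_{x+1}^n+2}{N_{x+1}^n+1+\rho_x},\\[2mm] 0&\text{otherwise.}\end{cases}
\]
In the second case we say that there is a \emph{reset} at $x$. For a geometric $K$ of mean $\rho_x\ge1$, the coefficient in \eqref{eq:int} is $q_{k+1}=(k+2)/(k+1+\rho_x)\le1$. By induction, therefore,
\[
P_\omega(D_x^n\in\cdot\,)=\sum_kP_\omega(N_x^n=k)\,g_k.
\]
The coefficient $q_{k+1}$ is nondecreasing in $k$, so $N_x^n$ increases with $n$ to a limit $N_x\le\infty$. The sequence $(N_x)$ is stationary and ergodic and obeys the same recursion. Almost surely, $N_x=\infty$ exactly when $N_{x+1}=\infty$, so $P(N_0<\infty)\in\{0,1\}$. Letting $n\to\infty$ and using Lemma \ref{lem:red}, we obtain
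\begin{equation}\label{eq:gv}
\gamma=E\Bigl[\frac1{N_0+1}\Bigr],\qquad v=\frac1{1+2E[N_0]}.
\end{equation}
We will also use the following identity, which is immediate from the recursion:
\begin{equation}\label{eq:drift}
E_\omega[N_x^n]+\rho_xP_\omega(N_x^n\ge1)=E_\omega[N_{x+1}^n]+2.
\end{equation}

\emph{Proof of (i).} For $x\le y\le n$, we have $N_x^n=y-x$ exactly when $N_y^n=0$ and there is no reset at $y-1,\dots,x$. Hence
\[
P_\omega(N_x^n=y-x)=P_\omega(N_y^n=0)\,Q_{y-x}(y).
\]
Summing over $y$ shows that $u_y^n=P_\omega(N_y^n=0)$ solves \eqref{eq:ren}. So $u_y^n$ decreases to $u_y=P_\omega(N_y=0)$, and by stationarity $P(N_0=k)=E[u_0Q_k(0)]$.

By \eqref{eq:gv}, it remains to show that $N_0<\infty$ a.s.\ when $\br>2$. Average \eqref{eq:drift} at $x=0$ and use $E[N_1^n]=E[N_0^{n-1}]\le E[N_0^n]\le n$. This gives $E[\rho_0;N_0^n\ge1]\le2$. If $N_0=\infty$ a.s., letting $n\to\infty$ gives $\br\le2$.

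\emph{Proof of (ii).} Suppose that $\br\le3$ and $E[N_0]<\infty$. Given $\omega$ and $N_0=i$, the probability of no reset at $-1,\dots,-k$ is
\begin{equation}\label{eq:surv}
\prod_{j=1}^k\Bigl(1+\frac{\rho_{-j}-1}{i+j+1}\Bigr)^{-1}\ge Q_k(0),
\end{equation}
and on that event $N_{-k}=i+k$. By stationarity and Jensen's inequality,
\begin{align*}
E\Bigl[\frac{\ind{N_0\ge k}}{(N_0-k+1)^2}\Bigr]&\ge E\Bigl[\frac{Q_k(0)}{(N_0+1)^2}\Bigr]\ge\exp\bigl(E\log Q_k(0)-2E\log(N_0+1)\bigr)\\
&\ge\frac1{(E[N_0]+1)^2}\prod_{j=1}^k\frac{j+1}{j+3}=\frac6{(E[N_0]+1)^2(k+2)(k+3)}.
\end{align*}
Multiply by $k$ and sum over $k$. The left side is at most $\frac{\pi^2}6E[N_0]$, while the right side diverges. This is a contradiction, so $v=0$.

\emph{Proof of (iii).} The hypothesis forces $\br>3$, so $N_0<\infty$ a.s. Let $B_\ell=\{\rho_{-1}+\dots+\rho_{-\ell}\le(3+\varepsilon)\ell\}$. Fix an integer $a>1+4/\varepsilon$ and put $\eta=(a+1)/(a+3+\varepsilon)$.

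If $a\ell\le N_{-\ell}<(a+1)\ell$, then there is no reset at $-1,\dots,-\ell$, and $(a-1)\ell\le N_0<a\ell$. Off $B_\ell$, for $i<a\ell$ and $k=\ell$, the product in \eqref{eq:surv} is at most
\[
\Bigl(1+\frac{\sum_{j\le\ell}(\rho_{-j}-1)}{(a+1)\ell}\Bigr)^{-1}\le\eta.
\]
By stationarity,
\[
P\bigl(a\ell\le N_0<(a+1)\ell\bigr)\le\eta\,P\bigl((a-1)\ell\le N_0<a\ell\bigr)+P(B_\ell).
\]
Sum this over $1\le\ell\le n$. If $N_0<an$, the event on the left occurs for at least $\frac{N_0}{a(a+1)}-1$ values of $\ell$, and the first event on the right for at most $\frac{N_0}{a(a-1)}+1$ values. If $N_0\ge an$, the latter event does not occur at all. Thus
\[
\Bigl(\frac1{a(a+1)}-\frac\eta{a(a-1)}\Bigr)E[N_0;\,N_0<an]\le2+\sum_{\ell\ge1}P(B_\ell).
\]
The coefficient on the left is positive because $\varepsilon(a-1)>4$. Letting $n\to\infty$ gives $E[N_0]<\infty$, so $v>0$.

\emph{Proof of (iv).} By \eqref{eq:drift}, $E_\omega[N_0]\ge\sum_{x=0}^{n-1}(2-\rho_x)$ for every $n$. The hypothesis then gives $\sum_nP(E_\omega[N_0]\ge\varepsilon n)=\infty$. Hence $E[N_0]=\infty$ and $v=0$.

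For the example, fix $R>1$, and let $\ell_i$ be i.i.d.\ positive integers with $E[\ell_1]<\infty$ and $E[\ell_1^2]=\infty$. Concatenate blocks consisting of $\ell_i$ sites with $\rho=1$ followed by $\ell_i$ sites with $\rho=R$. The stationary version of this sequence is ergodic and has $\br=(R+1)/2$. It also satisfies
\[
\sum_{n\ge1}P(\rho_1=\dots=\rho_n=1)=\frac{E[\ell_1(\ell_1+1)]}{4E[\ell_1]}=\infty.\qedhere
\]
\end{proof}

\section{Limit laws for HYC}

\begin{proof}[Proof of Theorem \ref{thm:lim}]
By \eqref{eq:Tn}, $T_n-n$ is the sum of a tight term and a term with the law of $2(V_1+\dots+V_n)$. Let $(L_i,W_i)$ be the successive blocks of Section 3.2. Summing \eqref{eq:occ} over $k$ with $z=1$ gives
\begin{equation}\label{eq:cycle}
E\sum_{k=0}^{L-1}\ind{V_k=i}=S\mu(i).
\end{equation}
So $E[L]=S$ and $E[W]=mS$. For $\br>3$ we have $1/v=1+2m$.

Let $J_n$ be the number of blocks completed by time $n$. Then $J_n/n\to1/S$ a.s. Decomposing according to the last marked time up to $n$ gives
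\[
P(L_{J_n+1}+W_{J_n+1}>t)\le E[L;\,L+W>t],
\]
so the block in progress at time $n$ is tight. Up to tight errors, therefore,
\[
\sum_{k=1}^nV_k=\sum_{i=1}^{J_n}W_i,\qquad\text{and for }\br>3,\qquad\sum_{k=1}^nV_k-mn=\sum_{i=1}^{J_n}(W_i-mL_i).
\]
Theorems \ref{thm:block} and \ref{thm:tail} give $P(W>t)\sim cS\,t^{-\alpha}$ and $P(L>t)=O(t^{-2\alpha})$. For $\br>3$, the centered variable $W-mL$ thus has the same right tail as $W$ and a lighter left tail.

If $J_n$ is replaced by $\lfloor n/S\rfloor$, then (i)--(iv) are the classical limit theorems for i.i.d.\ sums with these tails \cite[Section XVII.5]{Fel71}. The replacement is allowed because the rescaled partial sum processes converge to L\'evy processes \cite{Sko57}, which are a.s.\ continuous at time $1/S$.

For $\br>5$ the same argument gives $(T_n-n/v)/\sqrt n\Rightarrow\mathcal N(0,4s^2)$, where $s^2=E[(W-mL)^2]/S$. To pass to $X_n$, note that for $k,\ell\ge0$,
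\[
\{X_n\ge k\}\subset\{T_k\le n\},\qquad\{T_{k+\ell}\le n\}\subset\{X_n\ge k\}\cup\{D_k,\dots,D_{k+\ell}>0\}.
\]
The probability of the last event does not depend on $k$. It tends to $0$ as $\ell\to\infty$, by ergodicity and $\gamma>0$. Taking $k=\lceil vn+y\sqrt n\,\rceil$ proves (v), with
\begin{equation}\label{eq:sigma}
\sigma^2=4v^3s^2=\frac{4v^3}S\,E\bigl[(W-mL)^2\bigr].
\end{equation}
The joint law of $(L,W)$ is given explicitly by \eqref{eq:block}.

Now let $\rho_x\equiv\rho$. Then $A=\Gamma(\rho+1)$ and $S=\rho/(\rho-2)$, which gives the value of $c$.

To compute $s^2$ for $\rho>5$, let $f(i)=i-m$, and let $G(i)$ be the expectation of $\sum_{k<L}f(V_k)$ for the chain started from $i$. Expand the square of $\sum_{k<L}f(V_k)=W-mL$, and apply the Markov property and \eqref{eq:cycle}. This gives
\[
s^2=\mu(2fG-f^2).
\]
Since $G(0)=0$, we have $G-MG=f$. Also $S\mu(|G|)\le E[L(W+mL)]<\infty$.

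Put $h(i)=i(i-1)/2+\rho i$, so that $g_k(h)=k(k+\rho)$. By \eqref{eq:int}, $g_k(Mh)=(k+1)(k+2)$. Therefore, for all real $k\ge0$,
\[
g_k(h-Mh)=(\rho-3)k-2=(\rho-3)g_k(f).
\]
Comparing power series in $k/(k+1)$ gives $h-Mh=(\rho-3)f$. So $G-h/(\rho-3)$ is a $\mu$-integrable harmonic function of an irreducible positive recurrent chain, and hence is constant.

Under $\mu$, the $j$-th factorial moment is $j!\,n_j$, where $n_j=E[N^j]$. By \eqref{eq:mom},
\[
n_1=m=\frac2{\rho-3},\qquad n_2=\frac{2(\rho+2)}{(\rho-3)(\rho-4)},\qquad n_3=\frac{2(\rho^2+9\rho+2)}{(\rho-3)(\rho-4)(\rho-5)}.
\]
It follows that
\begin{align*}
s^2&=\frac2{\rho-3}\Bigl(3n_3+(2\rho+2-m)n_2+\rho m(1-m)\Bigr)-2n_2-m(1-m)\\
&=\frac{2(\rho^2-1)(3\rho^2-7\rho-4)}{(\rho-3)^3(\rho-4)(\rho-5)}.
\end{align*}
Substituting $v=(\rho-3)/(\rho+1)$ and $\rho=p/(1-p)$ into \eqref{eq:sigma} gives the stated value of $\sigma^2$.
\end{proof}

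\end{document}
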